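\documentclass[reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Lb}{\underline{L}}
\newcommand{\Cb}{\underline{C}}
\newcommand{\Db}{\bar{D}}
\newcommand{\sn}{\nabla\mkern-13mu/\,}
\newcommand{\p}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hori}{\mathcal{H}^+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Short pulses on Schwarzschild]{Short pulses on the Schwarzschild background\\ from one weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

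\begin{abstract}
Huo and Wang constructed large solutions of semilinear wave equations with a null form on the Schwarzschild exterior, starting from short pulse radiation fields. We give a short proof of their results. Once the explicit leading term of the pulse is subtracted, a problem with a small source remains. We solve it with one weighted energy estimate, valid all the way from past null infinity to the future event horizon. The same estimate controls the region behind the pulse. This gives the scattering theorem and, together with Luk's small data theorem, the theorem on the Cauchy development.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about large solutions of the semilinear wave equation
\begin{equation}\label{eq}
\Box_g\varphi=Q(\p\varphi,\p\varphi)
\end{equation}
outside a Schwarzschild black hole, where $Q$ is a null form in the sense of Definition~\ref{def-null}.

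On $\mathbb R^{1+3}$ a quadratic nonlinearity can make small solutions blow up \cite{John}. The null condition prevents this, as Christodoulou \cite{Ch86} and Klainerman \cite{Kl} showed. Luk \cite{Luk} proved the corresponding small data theorem on Schwarzschild and slowly rotating Kerr spacetimes.

A class of large solutions comes from the short pulse method. It was created by Christodoulou \cite{Ch09} for the Einstein equations and simplified by Klainerman and Rodnianski \cite{KR}. Wang and Yu \cite{WY} and Miao, Pei and Yu \cite{MPY} adapted it to \eqref{eq} in Minkowski space. Recently Zhang and Zhou \cite{ZZ} obtained short pulse solutions of quasilinear equations in Minkowski space from a smallness condition involving angular regularity.

On Schwarzschild, Huo and Wang \cite{HW} followed a short pulse from past null infinity into the black hole. Their proof, the only one we know, propagates a hierarchy of large energies. It uses three multipliers in three regions, a pigeonhole argument for the degenerate energies, and a local energy estimate behind the pulse. Here we replace these steps by one linear estimate and one bootstrap argument, which we apply twice.

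\subsection{Main results}
Fix $m>0$ and put
\[
\eta=1-\frac{2m}r,\qquad r^*=r+2m\log(r-2m)-3m-2m\log m,
\]
\[
u=\tfrac12(t-r^*),\qquad v=\tfrac12(t+r^*).
\]
Our $v$ is the $\underline u$ of \cite{HW}. In the coordinates $(v,r,\omega)$ the metric is
\[
g=-4\eta\,\di v^2+4\,\di v\,\di r+r^2g_{S^2}
\quad\text{on}\quad \M=\mathbb R\times[2m,\infty)\times S^2 .
\]
The manifold $\M$ includes the future event horizon $\hori=\{r=2m\}$, on which $t=u=+\infty$. The level sets of $v$ and $t$ are denoted by $\Cb_v$ and $\Sigma_t$. In these coordinates let
\[
T=\p_v,\qquad Y=-\p_r,\qquad L=T-\eta Y,\qquad \Lb=\eta Y .
\]
Thus $T=2\p_t$, $L=\p_t+\p_{r^*}$ and $\Lb=\p_t-\p_{r^*}$. Let $\Omega_1,\Omega_2,\Omega_3$ be the rotations, and let $\Omega^j$ be any product of $j$ of them. We write
\[
\Db\in\{Y,\,r^{-1}\Omega_i\},\qquad D\in\{L,\,Y,\,r^{-1}\Omega_i\},
\]
and $|\Db f|$, $|Df|$ include a sum over all choices.

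\begin{definition}\label{def-null}
Let $Q$ be a finite sum of terms $\Lambda\,D\varphi\,D'\varphi$, where each $\Lambda$ is smooth on $\M$ and every derivative $T^kY^l\Omega^j\Lambda$ is bounded. We say that $Q$ satisfies the \emph{incoming null condition} if it has no term $(L\varphi)^2$, and the \emph{outgoing null condition} if it has no term $(Y\varphi)^2$.
\end{definition}

The incoming condition is \cite[Definition 1.1]{HW}, without the decay $\langle t\rangle^{-k}r^{-l}$ of the coefficients that is required there. The forms $g^{\mu\nu}\p_\mu\varphi\,\p_\nu\varphi$ and $r^{-1}L\varphi\,\Omega_i\varphi$ satisfy all the conditions in this paper.

Fix a nonzero smooth function $\psi_0(s,\omega)$ on $\mathbb R\times S^2$, supported in $0\le s\le1$. For $0<\delta\le 1$ the short pulse radiation fields are
\[
\varphi_{-\infty}(v,\omega)=\delta^{\frac12}\psi_0(v/\delta,\omega),\qquad
\varphi_{+\infty}(u,\omega)=\delta^{\frac12}\psi_0(-u/\delta,\omega).
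\]
Implicit constants may depend on the fixed objects and on the number of derivatives, but never on $\delta$. The first result is \cite[Theorem 1.2]{HW}.

\begin{theorem}[Scattering]\label{thm-scat}
Let $Q$ satisfy the outgoing null condition and let $t_0\ge0$. For small $\delta$, equation \eqref{eq} has a smooth solution in $\{t\ge-t_0\}$ which vanishes for $u\ge0$, in particular on $\hori$, and satisfies
\[
v\varphi\to\varphi_{+\infty}\quad\text{as }v\to\infty,\text{ locally uniformly in }(u,\omega).
\]
On every $\Sigma_\tau$ with $\tau\ge-t_0$, the energy $\int|D\varphi|^2r^2\,\di r\,\di\omega$ is comparable to $1$ in the strip $-\delta\le u\le0$, and is $O(\delta^2)$ outside it.
\end{theorem}

\begin{remark}
The two conditions of Definition~\ref{def-null} are not distinguished in \cite{HW}. The time reversal used there to prove the scattering theorem needs the outgoing one. This reading is forced, since the theorem is false for $Q=(\Lb\varphi)^2$; see Remark~\ref{rk-counter}.
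\end{remark}

For Cauchy data $(\varphi^{(0)},\varphi^{(1)})$ on $\Sigma_1$, with $x=r\omega$, put
\[
E_k^2=\int_{\Sigma_1}\big(|\p_x^k\varphi^{(0)}|^2+|\p_x^{k-1}\varphi^{(1)}|^2\big)\,\di x .
\]
The second result is \cite[Theorem 1.4]{HW}.

\begin{theorem}[Cauchy development]\label{thm-cauchy}
Let $Q$ satisfy the incoming null condition and Luk's null condition, recalled in Section~\ref{sec-luk}. Fix $N\ge1$. For small $\delta$ there are smooth compactly supported data on $\Sigma_1$ with
\[
E_k\sim\delta^{1-k},\qquad 1\le k\le N,
\]
for which \eqref{eq} has a unique smooth solution in $\{t\ge1\}$, up to and including $\hori$. The energy flux through $\hori\cap\{0\le v\le\delta\}$ is $\|\p_s\psi_0\|_{L^2}^2+O(\delta^{1/2})$. The flux through the rest of $\hori$ and through $\mathcal I^+$ is $O(\delta^2)$.
\end{theorem}

\begin{remark}
Luk's condition is not listed separately in \cite{HW}, but the proof there needs it too, because it ends by applying Luk's theorem to $Q$. We do not claim Theorem~\ref{thm-cauchy} for forms such as $(Y\varphi)^2$, to which that theorem does not apply. We use Luk's theorem only after the pulse has crossed the horizon.
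\end{remark}

\subsection{Outline of the proof}
Both results rest on the following semi-global theorem, which is the main result of \cite{HW}.

\begin{theorem}\label{thm-main}
Let $Q$ satisfy the incoming null condition. There is $\delta_0>0$ such that for $\delta<\delta_0$ equation \eqref{eq} has a smooth solution in $\M\cap\{v\le\delta\}$ which vanishes for $v\le0$ and satisfies, for all $k,l,j\ge0$,
\begin{equation}\label{main1}
\big|T^kY^l\Omega^j(r\varphi-\varphi_{-\infty})\big|\lesssim\delta^{1-k}r^{-1}.
\end{equation}
Moreover, for $V=\Lb$ and for $V=Y$,
\begin{equation}\label{main2}
|L^{1+k}V^l\Omega^j\varphi|\lesssim\delta^{-\frac12-k}r^{-1},\qquad
|\Db L^kV^l\Omega^j\varphi|\lesssim\delta^{\frac12-k}r^{-2}.
\end{equation}
On the last cone $\Cb_\delta$ all derivatives are small:
\begin{equation}\label{main3}
|T^kY^l\Omega^j\varphi|\lesssim\delta r^{-2}.
\end{equation}
In particular their norms in $L^2(\Cb_\delta,r^2\,\di r\,\di\omega)$ are $O(\delta)$.
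\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.6]{HW}. The solution vanishes near the past horizon, and $|u|\varphi\to\varphi_{-\infty}$ at $\mathcal I^-$ by \eqref{main1}. In the strip $0\le v\le\delta$ we have $|t|\lesssim r$ where $t\le1$, and $r\sim1$ where $t\ge1$. So \eqref{main2} implies the pointwise bounds stated there, in which the good derivatives have size $\delta^{1/4-k}|t|^{-3/2}$ and $\delta^{1/4-k}$ in these two regions. The bound stated there on the last cone is $\delta^{1/2}$.
\end{remark}

We write $\varphi=\Phi+\zeta$ with $\Phi=r^{-1}\varphi_{-\infty}$. By the null condition, $\Phi$ solves \eqref{eq} up to an error $O(r^{-3})$. The strip has width $\delta$, so this error has size $\delta^{1/2}$ in $L^2$. The only large coefficient in the equation for $\zeta$ is $L\Phi\sim\delta^{-1/2}r^{-1}$. It multiplies only good derivatives of $\zeta$, and its square has a bounded integral across the strip. A bounded exponential weight therefore absorbs it, and $\zeta$ solves a small data problem. In the coordinates $(v,r)$ the part of the strip near the horizon is compact, so no decay in $u$ has to be proved.

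Transport equations then give \eqref{main1} and \eqref{main3}. Behind the pulse we repeat the first step, with $\Phi$ replaced by a small extension of $\varphi$ across $\Cb_\delta$.

Several ingredients are borrowed. Correcting an approximate pulse to an exact solution is the method of nonlinear geometric optics \cite{AR,CR}. Jaffe \cite{Ja} used it for short pulses in general relativity, and Lindblad and Schlue \cite{LS} used it for scattering from infinity. The relative weights of the good and bad derivatives go back to \cite{KR,WY}. Our multiplier is a variant of those in \cite{HW}, with the transversal field $Y$ taken from the red-shift construction of \cite{DR}. Bounded exponential weights are a classical device; compare \cite{Al}. The use of transport equations on the last cone comes from \cite{WY,HW}. Small solutions near spatial infinity are treated in much greater generality by Kadar and Kehrberger \cite{KK}.

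Section~\ref{sec-prelim} contains the energy estimate and the bootstrap argument. Theorems~\ref{thm-main} and~\ref{thm-scat} are proved in Section~\ref{sec-scat}, and Theorem~\ref{thm-cauchy} in Section~\ref{sec-cauchy}. Before Section~\ref{sec-cauchy} we quote only Sobolev embedding and the local theory of semilinear wave equations with smooth data \cite{So}.

\section{Preliminaries}\label{sec-prelim}

In this section $Q$ satisfies the incoming null condition, and $Q(f,f')$ is the associated symmetric bilinear form in $\p f$ and $\p f'$.

\subsection{Notation}
Let $\Delta=\sum\Omega_i^2$ and $|\sn f|^2=\sum|r^{-1}\Omega_if|^2$. The volume form is $2r^2\,\di v\,\di r\,\di\omega$, and
\[
\nabla f=-\tfrac12(Lf)Y-\tfrac12(Yf)L+\sn f .
\]
We use two expressions for the wave operator:
\begin{align}
\Box_gf&=-YTf+\eta Y^2f+r^{-1}Tf-(1+\eta)r^{-1}Yf+r^{-2}\Delta f,\label{box1}\\
r\Box_gf&=\big(-YL+r^{-2}\Delta-2mr^{-3}\big)(rf).\label{box2}
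\end{align}

Fix $c\ge1$ and set
\[
\varrho=4r-5v+5c,\qquad \D=\{\varrho\ge r\}=\{v\le\tfrac35r+c\}.
\]
Then $Y\varrho=-4$ and $L\varrho=4\eta-5\le-1$, so $-\varrho$ is a time function. The same is true of $r-\varrho$. In $\D\cap\{v\ge0\}$ we have $\varrho\sim r$.

We treat two choices of a width $h$ and a region $\U\subset\D$ at the same time:
\[
\text{(a)}\quad 0<h\le1,\quad \U=\{v\le h\};\qquad\qquad
\text{(b)}\quad h=1,\quad \U=\D .
\]
Let $\U_s=\U\cap\{\varrho\ge s\}$. This set contains its own causal past, its boundary is spacelike or null, and $\U_s\cap\{v\ge0\}$ is compact. All estimates in this section are made in $v\ge0$, with constants independent of $h$ and $s$. Put
\[
\theta=\frac65,\qquad \kappa=\frac h{(h+v)^2},\qquad \nu=\eta+\kappa,\qquad w=(1+\kappa r)^{\frac12}.
\]
In case (a) we have $\kappa\sim h^{-1}$ and $w^2\sim r/h$. In case (b), $v$ is bounded where $r\le4m$, so $\kappa\sim1$ there. Hence in both cases
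\begin{equation}\label{weights}
\nu\sim1+\kappa,\qquad h^{-\frac12}\lesssim w .
\end{equation}

The commutators are $Z^\alpha=(hT)^kY^l\Omega^j$, with $|\alpha|=k+l+j$. Define
\[
|f|_N=\sum_{|\alpha|\le N}\big(|TZ^\alpha f|+w|\Db Z^\alpha f|\big),\qquad
\|f\|_N=\big\|r^\theta|f|_N\big\|,
\]
where $\|\cdot\|$ is the norm of $L^2(\di v\,\di r\,\di\omega)$ on $\U_s\cap\{v\ge0\}$, or on $\U\cap\{v\ge0\}$ for functions defined on all of $\U$.

\subsection{Three elementary inequalities}
The field $T$ commutes with $Y$, $\Omega_i$ and $r$. The commutator of $Y$ or $\Omega_i$ with a $\Db$ is a combination of the $\Db$, whose coefficients are bounded together with all derivatives. Since $L=T-\eta Y$, it follows that $|Z^\alpha Df|\lesssim|f|_{|\alpha|}$ and $|Z^\alpha\Db f|\lesssim w^{-1}|f|_{|\alpha|}$. Every term of $Q$ contains a $\Db$, so
\begin{equation}\label{bilinear}
|Z^\alpha Q(f,f')|\lesssim w^{-1}\sum_{i+j\le|\alpha|}|f|_i\,|f'|_j .
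\end{equation}

The operator $\Box_g$ commutes with $T$ and $\Omega_i$. Commuting with $Y$ differentiates the coefficients in \eqref{box1}. Their derivatives are $O(r^{-2})$, and those of the last coefficient are $O(r^{-3})$. As $r^{-1}\Delta=\sum(r^{-1}\Omega_i)\Omega_i$, we obtain
\begin{equation}\label{commute}
\big|[\Box_g,Z^\alpha]f\big|\lesssim r^{-2}|f|_{|\alpha|}.
\end{equation}

Finally, let $f$ be smooth on $\U_s$ and zero for $v\le0$. If $(v,r,\omega)\in\U_s$, then $\U_s$ contains the box $[v-h,v]\times[r,r+1]\times S^2$. On the part of the box where $f$ can be nonzero, the weight $r^\theta$ and the weight $w$ are at least as large as at $(v,r)$. Rescale the first factor to unit length and apply the four-dimensional embedding $H^3\subset L^\infty$ to $TZ^\alpha f$ and $\Db Z^\alpha f$. This gives
\begin{equation}\label{sobolev}
|f|_N\lesssim h^{-\frac12}r^{-\theta}\|f\|_{N+3}.
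\end{equation}

\subsection{The energy estimate}

\begin{lemma}\label{lem-energy}
Let $\zeta$ be smooth on $\U_s$, with compact support contained in $\{v\ge0\}$. Suppose that
\[
|Z^\alpha\Box_g\zeta|\le Kr^{-\theta}|\zeta|_N+F\qquad\text{for }|\alpha|\le N .
\]
Then $\|\zeta\|_N\le C_{K,N}\|r^{2\theta}F\|$.
\end{lemma}

\begin{proof}
Let $f=Z^\alpha\zeta$ and $\T=\di f\otimes\di f-\frac12g(\nabla f,\nabla f)g$. Then
\[
\T(L,L)=(Lf)^2,\qquad \T(L,Y)=|\sn f|^2,\qquad \T(Y,Y)=(Yf)^2 .
\]
We use the future timelike multiplier $\xi$ and the weight $W$ given by
\[
\xi=T+\kappa Y=L+\nu Y,\qquad W=\varrho^{\frac85}e^{-\lambda p},\qquad p=\frac v{h+v}+\varrho^{-\frac15}.
\]
Here $\lambda\ge1$ will be chosen at the end, and until then constants do not depend on it. Note that $p$ is bounded uniformly in $h$. We have
\begin{equation}\label{div}
\operatorname{div}\big(W\T(\xi,\cdot)\big)=\T(\nabla W,\xi)+WK^\xi+W\,\xi f\,\Box_gf,
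\end{equation}
where $K^\xi=\frac12\T^{\mu\mu'}(\mathcal L_\xi g)_{\mu\mu'}$. Since $T$ is Killing, $\mathcal L_Yg=8mr^{-2}\di v^2-2rg_{S^2}$ and $\nabla v=-\frac12Y$, we find
\[
K^\xi=\Big(\frac{m\kappa}{r^2}-\frac{\kappa'}2\Big)(Yf)^2-\frac\kappa r\,Lf\,Yf\ \ge\ -\frac\kappa r|Lf\,Yf| .
\]

The derivative of $v/(h+v)$ is $\kappa$. Together with $L\varrho,Y\varrho\le-1$ and $\varrho\sim r$, this gives
\[
-YW\gtrsim\lambda r^{-\theta}W,\qquad -LW\gtrsim\lambda(r^{-\theta}+\kappa)W .
\]
Therefore
\[
\T(\nabla W,\xi)=-\tfrac12YW\big((Lf)^2+\nu|\sn f|^2\big)-\tfrac12LW\big(|\sn f|^2+\nu(Yf)^2\big)\gtrsim\lambda WB,
\]
where
\[
B=r^{-\theta}(Lf)^2+(r^{-\theta}+\kappa)\big(|\sn f|^2+\nu(Yf)^2\big).
\]
Because $\nu\sim1+\kappa$ and $r\ge2m$, we have the three bounds
\[
\frac\kappa r|Lf\,Yf|\le r^{-2}(Lf)^2+\kappa^2(Yf)^2\lesssim B,\qquad
r^{-\theta}(\xi f)^2\lesssim B,\qquad r^{-\theta}|f|_0^2\lesssim B .
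\]

Integrate \eqref{div} over $\U_s\cap\{v\ge0\}$. There is no flux through $\Cb_0$. The rest of the boundary is a spacelike or null future boundary, so by the dominant energy condition the integral is at most $0$. The first two bounds and the Cauchy--Schwarz inequality give
\[
\lambda\int WB\lesssim\int WB+\Big(\int WB\Big)^{\frac12}\Big(\int Wr^\theta(\Box_gf)^2\Big)^{\frac12},
\]
with integrals taken against the volume form. Now $r^2W\sim r^{3\theta}e^{-\lambda p}$. For all large $\lambda$ the third bound thus yields
\[
\lambda\,\big\|e^{-\lambda p/2}r^\theta|f|_0\big\|\lesssim\big\|e^{-\lambda p/2}r^{2\theta}\Box_gf\big\| .
\]
Sum over $|\alpha|\le N$ and use \eqref{commute} and the hypothesis:
\[
\lambda\,\big\|e^{-\lambda p/2}r^\theta|\zeta|_N\big\|\lesssim(K+1)\big\|e^{-\lambda p/2}r^\theta|\zeta|_N\big\|+\big\|e^{-\lambda p/2}r^{2\theta}F\big\| .
\]
Fix $\lambda=\lambda(K,N)$ large enough to absorb the first term on the right. Since $p$ is bounded, the exponentials can then be dropped.
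\end{proof}

\subsection{The bootstrap argument}
If $G=Q(\Phi,\Phi)-\Box_g\Phi$, then $\Phi+\zeta$ solves \eqref{eq} exactly when
\begin{equation}\label{pert}
\Box_g\zeta=2Q(\Phi,\zeta)+Q(\zeta,\zeta)+G .
\end{equation}
In the next statement $\Phi$ and $G$ need not be related.

\begin{proposition}\label{prop-stab}
Let $\Phi$ and $G$ be smooth on $\U$, with $G$ supported in $0\le v\le h$. Suppose that there are constants $A_N$ such that, for all $N$,
\begin{equation}\label{hyp}
|\Phi|_N\le A_N\,w\,r^{-\theta},\qquad \sum_{|\alpha|\le N}|Z^\alpha G|\le A_N\,\epsilon\,h^{-\frac12}r^{-3}.
\end{equation}
There is $\epsilon_0>0$, depending only on $m$, $c$, $Q$ and $A_6$, such that for $\epsilon\le\epsilon_0$ equation \eqref{pert} has a smooth solution on $\U$ which vanishes for $v\le0$ and satisfies
\begin{equation}\label{concl}
\|\zeta\|_N\lesssim\epsilon,\qquad |\zeta|_N\lesssim\epsilon h^{-\frac12}r^{-\theta}\qquad\text{for all }N .
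\end{equation}
If $G$ has compact support, then $\zeta$ vanishes outside the causal future of this support.
\end{proposition}

\begin{proof}
Assume first that $G$ has compact support. We solve towards decreasing $\varrho$, starting from $\zeta=0$ for large $\varrho$. Finite speed of propagation gives the assertion about the support.

Let $N\ge6$, and suppose that a smooth solution on $\U_s$ satisfies
\begin{equation}\label{boot}
|\zeta|_{\lfloor N/2\rfloor}\le Mwr^{-\theta}.
\end{equation}
By \eqref{bilinear}, Lemma~\ref{lem-energy} applies with $K\lesssim A_N+M$ and $F=\sum_{|\alpha|\le N}|Z^\alpha G|$. Since $G$ is supported in a strip of width $h$,
\[
\|r^{2\theta}F\|^2\lesssim A_N^2\epsilon^2\int_{2m}^\infty r^{-\frac65}\,\di r .
\]
With \eqref{sobolev} and \eqref{weights} we obtain
\begin{equation}\label{improved}
\|\zeta\|_N\lesssim\epsilon,\qquad |\zeta|_{N-3}\lesssim\epsilon h^{-\frac12}r^{-\theta}\lesssim\epsilon wr^{-\theta},
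\end{equation}
with constants depending on $N$, $M$ and $A_N$.

Our bootstrap assumption is \eqref{boot} with $N=6$ and $M=1$. For small $\epsilon_0$, \eqref{improved} improves it to $M=\frac12$. For $N\ge7$ we have $\lfloor N/2\rfloor\le N-4$, so \eqref{improved} at order $N-1$ supplies \eqref{boot} at order $N$, with some $M$. By induction \eqref{improved} holds for every $N$, with no further restriction on $\epsilon$.

Consider the set of $s$ for which a smooth solution satisfying the bootstrap assumption exists on $\U_s$. It contains all large $s$. It is closed, because all derivatives of $\zeta$ are bounded. To see that it is open, extend the coefficients, and the Cauchy data on $\{\varrho=s\}$, smoothly beyond the boundary of $\U$, and apply local existence. The extension does not affect the solution in $\U$, since $\U$ contains its own past. The improved bound and compactness then preserve the assumption for slightly smaller $s$. Hence the solution exists on all of $\U$ and satisfies \eqref{concl}.

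For general $G$, let $\chi$ be a smooth compactly supported function equal to $1$ near $0$, and apply the above to $\chi(r/n)G$. These sources satisfy \eqref{hyp} uniformly in $n\ge1$. The solutions vanish for $v\le0$ and obey \eqref{concl} uniformly, so a subsequence converges in $C^\infty_{\rm loc}(\U)$. The limit solves \eqref{pert}, and it satisfies \eqref{concl} by Fatou's lemma.
\end{proof}

\section{Global existence for the scattering problem}\label{sec-scat}

Until Section~\ref{sec-reverse}, $Q$ satisfies the incoming null condition. We write $\psi=r\varphi$.

\subsection{The solution in the null strip}
Take case (a), with $h=\delta$ and $c=1$, and let
\[
\Phi=r^{-1}\varphi_{-\infty},\qquad G=Q(\Phi,\Phi)-\Box_g\Phi .
\]
Directly from the definition,
\[
|Z^\alpha\varphi_{-\infty}|\lesssim\delta^{\frac12},\qquad |Z^\alpha T\Phi|\lesssim\delta^{-\frac12}r^{-1},\qquad |Z^\alpha\Db\Phi|\lesssim\delta^{\frac12}r^{-2}.
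\]
Hence $|\Phi|_N\lesssim\delta^{-1/2}r^{-1}\sim wr^{-3/2}$. The null condition gives $|Z^\alpha Q(\Phi,\Phi)|\lesssim r^{-3}$. Since $YL\varphi_{-\infty}=0$, formula \eqref{box2} gives $|Z^\alpha\Box_g\Phi|\lesssim\delta^{1/2}r^{-3}$. So \eqref{hyp} holds with $\epsilon=\delta^{1/2}$.

For $\delta<\delta_0:=\min(1,\epsilon_0^2)$, Proposition~\ref{prop-stab} provides a solution $\varphi=\Phi+\zeta$ of \eqref{eq} in $\{v\le\delta\}$, with $|TZ^\alpha\zeta|\lesssim r^{-\theta}$. Integration from $v=0$ gives
\begin{equation}\label{rough}
|Z^\alpha(\psi-\varphi_{-\infty})|\lesssim\delta r^{-\frac15}.
\end{equation}
In particular $|Z^\alpha\psi|\lesssim\delta^{1/2}$ and $|Z^\alpha D\varphi|\lesssim\delta^{-1/2}r^{-1}$.

To improve the decay, we write \eqref{eq} by means of \eqref{box2} as
\begin{equation}\label{psi}
YL\psi=r^{-2}\Delta\psi-2mr^{-3}\psi-rQ(\varphi,\varphi).
\end{equation}
Let $y=\sum_{|\alpha|\le N}|Z^\alpha Y\psi|$ and $|\alpha|\le N$. Each $r\Db\varphi$ equals $Y\psi+r^{-1}\psi$ or $r^{-1}\Omega_i\psi$. Therefore
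\[
|Z^\alpha(rQ(\varphi,\varphi))|\lesssim\delta^{-\frac12}r^{-1}\big(y+\delta^{\frac12}r^{-1}\big).
\]
Also $YL\psi=TY\psi-Y(\eta Y\psi)$, so $Z^\alpha YL\psi=LZ^\alpha Y\psi+O(r^{-2}y)$. Thus \eqref{psi} implies
\[
|LZ^\alpha Y\psi|\lesssim\delta^{-\frac12}y+r^{-2}.
\]
Every point of the strip is reached from $\Cb_0$, where $y=0$, by an integral curve of $L$ in $\M$. Along it $v$ and $r$ change by at most $\delta$. Gr\"onwall's inequality gives
\begin{equation}\label{Ypsi}
|Z^\alpha Y\psi|\lesssim\delta r^{-2}.
\end{equation}
Since $Y\varphi_{-\infty}=0$, we may integrate \eqref{Ypsi} from $r=\infty$, where the boundary term vanishes by \eqref{rough}. This proves \eqref{main1}.

From \eqref{main1} and \eqref{Ypsi} we get $|Z^\alpha\varphi|\lesssim\delta^{1/2}r^{-1}$ and $|\Db Z^\alpha\varphi|\lesssim\delta^{1/2}r^{-2}$. The operator $L^kV^l\Omega^j$ is a combination of operators $T^iY^{l'}\Omega^j$ with $i\le k$, whose coefficients are polynomials in $1/r$. Hence \eqref{main2} follows.

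\subsection{Smallness on the last cone}
For a function $f$ on $\Cb_\delta$, write $f=\cO(\rho)$ if $|Y^l\Omega^jf|\lesssim\rho$ for all $l,j$. The next lemma gives \eqref{main3} and so completes the proof of Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-last}
The functions $f_k=T^k\psi|_{\Cb_\delta}$ satisfy $f_k=\cO(\delta r^{-1})$ and $Yf_k=\cO(\delta r^{-2})$.
\end{lemma}

\begin{proof}
The profile $\varphi_{-\infty}$ vanishes to infinite order at $v=\delta$. So the case $k=0$ follows from \eqref{main1} and \eqref{Ypsi}, and \eqref{main1} also shows that each $f_k$ tends to $0$ as $r\to\infty$.

By the null condition, $rQ(\varphi,\varphi)=b\,T\psi+rq$. Here $b$ is linear and $q$ is quadratic in $\Db\varphi$, with coefficients as in Definition~\ref{def-null}. Equation \eqref{psi} becomes
\[
YT\psi+b\,T\psi=Y(\eta Y\psi)+r^{-2}\Delta\psi-2mr^{-3}\psi-rq .
\]
Assume the lemma for $f_0,\dots,f_k$. Then $T^i\Db\varphi=\cO(\delta r^{-3})$ on $\Cb_\delta$ for $i\le k$. Applying $T^k$ to the equation, we find
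\[
Yf_{k+1}+bf_{k+1}=H,\qquad b=\cO(\delta r^{-3}),\qquad H=\cO(\delta r^{-2}).
\]
The solution that vanishes at infinity is
\[
f_{k+1}(r,\omega)=\int_0^\infty H(r+\sigma,\omega)\exp\Big(-\int_0^\sigma b(r+\sigma',\omega)\,\di\sigma'\Big)\di\sigma .
\]
Differentiation under the integral gives $f_{k+1}=\cO(\delta r^{-1})$. The equation then gives $Yf_{k+1}=\cO(\delta r^{-2})$.
\end{proof}

\subsection{The small data problem behind the pulse}

\begin{proposition}\label{prop-wake}
Fix $c\ge1$. For small $\delta$, the solution of Theorem~\ref{thm-main} extends to a smooth solution on $\D$. In $\D\cap\{v\ge\delta\}$ it satisfies
\begin{equation}\label{wake1}
|\varphi|\lesssim\delta(1+v)r^{-\theta},\qquad |DT^kY^l\Omega^j\varphi|\lesssim\delta r^{-\theta},
\end{equation}
and, uniformly in $\tau$,
\begin{equation}\label{wake2}
\int_{\Sigma_\tau\cap\D\cap\{v\ge\delta\}}|D\varphi|^2r^2\,\di r\,\di\omega\lesssim\delta^2 .
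\end{equation}
There is also a smooth extension which satisfies \eqref{wake1}, solves \eqref{eq} in $\D\cap\{t\ge1\}$, and vanishes in $\D\cap\{t\ge1,\ u\le-u_0\}$. Here $u_0$ depends only on $m$.
\end{proposition}

\begin{proof}
We extend $\psi$ by Borel's construction. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
\[
\Psi=\sum_{n\ge0}\chi\big(\lambda_n(v-\delta)\big)\frac{(v-\delta)^n}{n!}\,f_n(r,\omega),\qquad \Phi=r^{-1}\Psi .
\]
The $k$-th derivative of the factor in front of $f_n$ is at most $C_{n,k}\lambda_n^{k-n}$. By Lemma~\ref{lem-last} we can choose $\lambda_n\ge1$, independently of $\delta$, so that the $n$-th term satisfies the bounds
\begin{equation}\label{borel}
|T^kY^l\Omega^j\Psi|\lesssim\delta r^{-1},\qquad |T^kY^{l+1}\Omega^j\Psi|\lesssim\delta r^{-2}
\end{equation}
with constant $2^{-n}$ whenever $k+l+j<n$. Then the sum $\Psi$ is smooth and satisfies \eqref{borel} for all $k,l,j$. It vanishes for $v\ge\delta+1$, and it agrees with $\psi$ to infinite order on $\Cb_\delta$.

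Let $G=Q(\Phi,\Phi)-\Box_g\Phi$ for $v\ge\delta$, and $G=0$ for $v\le\delta$. This function is smooth, because $\Phi$ agrees with a solution to infinite order on $\Cb_\delta$. By \eqref{box2} and \eqref{borel}, all its derivatives $T^kY^l\Omega^jG$ are $O(\delta r^{-3})$.

Translation in $v$ is an isometry and preserves the bounds on the coefficients of $Q$. We may therefore apply Proposition~\ref{prop-stab} in case (b), with $v-\delta$ in place of $v$ and with $\epsilon=\delta$. The translated region contains $\D$. We define $\varphi=\Phi+\zeta$ for $v\ge\delta$. Since $\zeta$ is smooth and vanishes for $v\le\delta$, this is a smooth extension, and it solves \eqref{eq}.

The bounds \eqref{wake1} follow from \eqref{concl}, \eqref{borel} and integration in $v$. The contribution of $\Phi$ to \eqref{wake2} is $O(\delta^2)$ by \eqref{borel}. For $\zeta$ we use
\[
|D\zeta|^2(v,r,\omega)\lesssim\int_{v-1}^v\big(|D\zeta|^2+|TD\zeta|^2\big)(v',r,\omega)\,\di v' .
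\]
As $\Sigma_\tau$ is a graph over $(r,\omega)$ and $\theta>1$, the contribution of $\zeta$ is at most a constant times $\|\zeta\|_1^2\lesssim\delta^2$.

For the last assertion, note that $v\le2$ on the support of $G$. Hence $r^*=2v-t\le3$ on the part of this support where $t\ge1$. Multiply $G$ by a fixed function of $r$ that equals $1$ for $r^*\le3$ and vanishes for large $r$, and repeat the construction. The equation in $\{t\ge1\}$ is unchanged. The source is now supported in a fixed compact set, so $\zeta=0$ for $u\le-u_0$, with some $u_0\ge1$. Finally, if $t\ge1$ and $u\le-u_0$, then $v\ge2$ and so $\Phi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-scat}}\label{sec-reverse}
The reflection $t\mapsto-t$ sends $(u,v)$ to $(-v,-u)$ and exchanges $L$ with $-\Lb$. After reflection we need a solution in $\{t\le t_0\}$ that vanishes for $v\le0$. In $\{t\le t_0,\ v\ge0\}$ we have $r^*\ge-t_0$, so $r\ge r_0$ for some $r_0>2m$. Multiply the reflected form by a smooth function of $r$ that equals $1$ for $r\ge r_0$ and vanishes near $2m$. This does not change the problem, and the new form satisfies the incoming null condition.

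Since $r^*\le\frac65r+C$, we can choose $c$ so that $\{t\le t_0\}\subset\D$. Proposition~\ref{prop-wake} then gives the solution. By \eqref{main1} and \eqref{wake1}, $r\varphi\to\varphi_{-\infty}$ as $r\to\infty$, locally uniformly in $(v,\omega)$. In this limit $|u|/r\to1$.

The energy outside the strip is bounded by \eqref{wake2}. Inside the strip,
\begin{equation}\label{leading}
rL\varphi=\delta^{-\frac12}(\p_s\psi_0)(v/\delta,\omega)+O(1),\qquad r\Db\varphi=O(\delta^{\frac12}).
\end{equation}
On $\Sigma_\tau$ we have $\di r=2\eta\,\di v$, and $\eta\sim1$ for $r\ge r_0$. So the energy in the strip is comparable to $1$. Reflecting back proves the theorem. \qed

\begin{remark}\label{rk-counter}
The form $Q=(\Lb\varphi)^2=\eta^2(Y\varphi)^2$ satisfies the incoming null condition. For this form no $\delta$ admits a smooth solution in $\{t\ge0\}$ with $v\varphi\to\varphi_{+\infty}$ uniformly on $-\delta\le u\le0$. Indeed, by \eqref{box2} the function $\bar\psi=\int_{S^2}r\varphi\,\di\omega$ would satisfy
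\[
-L\Lb\bar\psi-2m\eta r^{-3}\bar\psi=\eta r\int_{S^2}(\Lb\varphi)^2\,\di\omega .
\]
Integrate over $-\delta\le u\le0$ and $v_0\le v\le v_1$. The left side stays bounded as $v_1\to\infty$, since its first term contributes four corner values of $\bar\psi$. But $\varphi_{+\infty}$ is not constant in $u$. By the Cauchy--Schwarz inequality, $\iint(\Lb\varphi)^2\,\di u\,\di\omega$ is therefore at least a positive multiple of $v^{-2}$ for large $v$. So the right side grows at least like $\log v_1$, a contradiction.
\end{remark}

\section{Global existence for the Cauchy problem}\label{sec-cauchy}

\subsection{The small data theorem}\label{sec-luk}
Luk uses the time function $t^*=t+2m\tilde\chi(r)\log(r-2m)$, where the cutoff $\tilde\chi$ is supported near $r=2m$ and equals $1$ on a smaller neighbourhood. It is smooth on $\M$, and $t\ge t^*-C$. The difference $2v-t^*$ is a function of $r$ lying between $-C$ and $\frac65r+C$.

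Let $D^+\in\{L,r^{-1}\Omega_i\}$. A quadratic form satisfies \emph{Luk's null condition} if it is a sum of terms $\Lambda_0\,D\varphi\,D^+\varphi$ and $\Lambda_1\,D\varphi\,D'\varphi$ such that, in the coordinates $(t^*,r,\omega)$ and for $t^*\ge1$,
\[
|\p_{t^*}^k\p_r^l\Omega^j\Lambda_i|\lesssim(t^*)^{-k}r^{-l},
\]
with an additional factor $r^{-1}$ for $\Lambda_1$ where $r\ge\frac9{10}t^*$. We need the following special case of the main theorem of \cite{Luk}.

\begin{theorem}[Luk]\label{thm-luk}
Let $Q$ satisfy Luk's null condition. Fix $\tau_0\ge1$, $R_0>2m$ and $\gamma=\frac1{10}$. There are $N_0$ and $\epsilon_1>0$ with the following property. Smooth data on $\{t^*=\tau_0\}$, supported in $r\le R_0$ and of $C^{N_0}$ norm at most $\epsilon\le\epsilon_1$, give a smooth solution of \eqref{eq} in $\M\cap\{t^*\ge\tau_0\}$. Where $r\le t^*/4$ it satisfies
\[
|D\varphi|\lesssim\epsilon\,(t^*)^{-\frac32+\gamma}r^{-\frac12+\gamma},
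\]
and where $r\ge t^*/4$ it satisfies
\[
|D\varphi|\lesssim\epsilon\,r^{-1}\langle u\rangle^{-1}(t^*)^\gamma,\qquad |D^+\varphi|\lesssim\epsilon\,r^{-1}(t^*)^{-1+\gamma}.
\]
\end{theorem}

In \cite{Luk} the last two bounds are stated for $r\ge R$, with $u$ in place of $\langle u\rangle$. A shift of the origin of time makes $u\ge1$ on the support. On the compact set $t^*/4\le r\le R$ the bounds follow from Cauchy stability.

\subsection{Proof of Theorem~\ref{thm-cauchy}}
Choose $\tau_0\ge1$ so large that $\{t^*\ge\tau_0\}\subset\{v\ge2,\ t\ge1\}$. Then choose $c$ so that $\{t^*\le\tau_0+1\}\subset\D$. Let $\varphi$ be the second extension in Proposition~\ref{prop-wake}, and take its Cauchy data on $\Sigma_1$.

\emph{Size of the data.} The data vanish for $v\le0$ and for $u\le-u_0$, so they are supported in a fixed compact set, on which $r\sim1$ and $\eta\sim1$. Outside the strip all their derivatives are $O(\delta)$, by \eqref{wake1}. The strip meets $\Sigma_1$ in a shell of width comparable to $\delta$. There, by \eqref{main1}, all derivatives of $\varphi$ of order $k$ are $O(\delta^{1/2-k})$. The radial derivative along $\Sigma_1$ is $(2\eta)^{-1}T-Y$, and applying it $k$ times to $\varphi$ gives
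\[
(2\eta)^{-k}r^{-1}\delta^{\frac12-k}(\p_s^k\psi_0)(v/\delta,\omega)+O(\delta^{1-k}).
\]
No $\p_s^k\psi_0$ vanishes identically, because $\psi_0$ is nonzero and has compact support. Hence $E_k\sim\delta^{1-k}$ for $1\le k\le N$ and small $\delta$. The same computation applies if the derivatives $\p_x$ are replaced by $D$, as in \cite{HW}.

\emph{Global existence.} The function $\varphi$ solves \eqref{eq} in $\{t\ge1,\ t^*\le\tau_0+1\}$. The slice $\{t^*=\tau_0\}$ lies entirely behind the pulse. On it $\varphi$ is supported in a fixed compact set, and all its derivatives are $O(\delta)$ by \eqref{wake1}. Theorem~\ref{thm-luk}, with $\epsilon\sim\delta$, continues $\varphi$ to all of $\{t\ge1\}$. Smooth solutions are unique in the domain of dependence of their data, so this solution is unique.

\emph{Fluxes.} The energy fluxes associated with $T$ through $\hori$ and through $\Cb_v$ are
\[
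\int(L\varphi)^2r^2\,\di v\,\di\omega\qquad\text{and}\qquad\int\big(\eta(Y\varphi)^2+|\sn\varphi|^2\big)r^2\,\di r\,\di\omega .
\]
By the flux through $\mathcal I^+$ we mean the upper limit of the second one as $v\to\infty$. By \eqref{leading}, the flux through $\hori\cap\{0\le v\le\delta\}$ is $\|\p_s\psi_0\|_{L^2}^2+O(\delta^{1/2})$. By \eqref{wake1}, the flux through $\hori\cap\{v\ge\delta,\ t^*\le\tau_0\}$ and the energy on $\{t^*=\tau_0\}$ are $O(\delta^2)$.

The $T$-energy current has divergence $Q\,T\varphi$. By the energy identity it remains to bound the integral of $|Q\,T\varphi|$ over $\{t^*\ge\tau_0\}$. Where $r\le t^*/4$, Theorem~\ref{thm-luk} gives
\[
|Q\,T\varphi|\lesssim\delta^3(t^*)^{-\frac92+3\gamma}r^{-\frac32+3\gamma}.
\]
On the rest of the support we have $r\sim t^*$, since $u\ge-u_0$, and
\[
|Q\,T\varphi|\lesssim\delta^3(t^*)^{-4+3\gamma}\langle u\rangle^{-2}.
\]
For the terms with $\Lambda_1$ this uses the extra factor $r^{-1}$ where $r\ge\frac9{10}t^*$, and $\langle u\rangle\sim t^*$ elsewhere. Both bounds are integrable against $r^2\,\di t^*\di r\,\di\omega$. So the integral is $O(\delta^3)$, and the remaining fluxes are $O(\delta^2)$. \qed

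\begin{remark}
The proof also covers every form that satisfies both conditions of Definition~\ref{def-null} with the coefficient decay of \cite{HW}. That decay implies Luk's bounds in any region $r\le Ct^*$, and one such region contains the support of $\varphi$ for $t^*\ge\tau_0$. It suffices to multiply $Q$ by a cutoff in $r/t^*$ before applying Theorem~\ref{thm-luk}.
\end{remark}

\end{document}
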